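# Convex transform and likelihood ratio orders for order statistics of heterogeneous samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu (2016) proved that every order statistic of a heterogeneous exponential sample dominates its homogeneous counterpart in the star order, and deduced the exact condition for hazard rate ordering. We strengthen both results. First, the equivalent common cumulative hazard of a $k$-out-of-$n$ system is a jointly concave function of the component cumulative hazards. This upgrades the star order to the convex transform order for every rank, and allows arbitrary components with decreasing failure rate. It also gives the convex transform order for exponential sample ranges. Second, we find the exact condition for likelihood ratio ordering of all exponential order statistics and general spacings, answering a question of Yu.

## 1. Introduction

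All lifetimes compared below have continuous, strictly increasing distribution functions on $[0,\infty)$ that vanish at $0$. We use the following standard orders [13]:

- $Y\le_c X$ (convex transform order) if $F_Y^{-1}\circ F_X$ is concave.
- $Y\le_* X$ (star order) if $F_Y^{-1}(F_X(t))/t$ is nonincreasing.
- $Y\le_{\rm lr}X$ (likelihood ratio order) if $f_X/f_Y$ is nondecreasing.
- $Y\le_{\rm rh}X$ (reversed hazard rate order) if $F_X/F_Y$ is nondecreasing.

The order $\le_c$ is strictly stronger than $\le_*$. The order $\le_{\rm lr}$ implies $\le_{\rm rh}$, the hazard rate order $\le_{\rm hr}$, and the usual stochastic order $\le_{\rm st}$.

Unless stated otherwise, $X_1,\dots,X_n$ are independent exponentials with rates $\lambda_1,\dots,\lambda_n>0$, and $\Lambda=\sum_i\lambda_i$. The variables $Y_1,\dots,Y_n$ are independent exponentials with common rate $\gamma$. The $k$th smallest values are $X_{k:n}$ and $Y_{k:n}$, and $X_{0:n}=Y_{0:n}=0$. We write $e_j$ for the $j$th elementary symmetric polynomial, which is zero if $j$ exceeds the number of variables.

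### Best previous results

**Transform orders.** Yu [17] proved $Y_{k:n}\le_*X_{k:n}$ for all $k$, and the same for all spacings $X_{k:n}-X_{m:n}$. The case of the sample range is due to Xu and Balakrishnan [15]. The stronger order $\le_c$ was obtained for the maximum, $k=n$, by Kochar and Xu [8]. Between two heterogeneous samples it can fail even for maxima [1].

**Magnitude orders.** Bon and Păltănea [2] showed that $Y_{k:n}\le_{\rm st}X_{k:n}$ if and only if $\gamma^k\ge e_k(\lambda)/\binom nk$. Yu [17] showed that the same condition characterizes $\le_{\rm hr}$, and extended this to spacings. He asked for analogous results for $\le_{\rm lr}$. The exact likelihood ratio condition was known for $k=2$ [18], for the maximum and the range [5, 7, 9], and for consecutive spacings, which are mixtures of exponentials [16].

To my knowledge, neither the convex transform comparison nor the likelihood ratio condition was known for general $k$.

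### New results

Let $G_{k,n}$ be the distribution function of $Y_{k:n}$ when $\gamma=1$. Its density is
$$g_{k,n}(s)=k\binom nk(1-e^{-s})^{k-1}e^{-(n-k+1)s}.$$
For $u\in[0,\infty)^n$, let $N$ be a sum of independent Bernoulli variables with means $1-e^{-u_i}$, and put
$$\Psi_{k,n}(u)=P(N\ge k),\qquad \Phi_{k,n}=G_{k,n}^{-1}\circ\Psi_{k,n}.$$
Thus $\Phi_{k,n}(u)$ is the common cumulative hazard that gives the same probability of at least $k$ failures as the cumulative hazards $u_1,\dots,u_n$.

**Theorem 1.** *For all $1\le k\le n$, the function $\Phi_{k,n}$ is concave on $[0,\infty)^n$.*

Since $\Phi_{k,n}$ is symmetric, this also strengthens the Schur-concavity theorem of Pledger and Proschan [12].

A lifetime with cumulative hazard $H=-\log(1-F)$ is called DFR if $H$ is concave, and DFRA if $H(t)/t$ is nonincreasing.

**Theorem 2.** *Let $1\le k\le n$, and let $X_1,\dots,X_n$ be independent lifetimes.*

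*(a) If every $X_i$ is DFR, in particular if every $X_i$ is exponential, then $Y_{k:n}\le_c X_{k:n}$.*

*(b) If every $X_i$ is DFRA, then $Y_{k:n}\le_* X_{k:n}$.*

*(c) If every $X_i$ is exponential and $k\ge2$, then $Y_{k:n}-Y_{1:n}\le_c X_{k:n}-X_{1:n}$.*

For identically distributed $X_i$, the hypotheses in (a) and (b) are also necessary, because $\Phi_{k,n}(s,\dots,s)=s$. Part (c) includes the sample range. It does not extend to all spacings (Proposition 6).

By van Zwet's theorem [14], the order $\le_c$ implies the ordering of standardized third central moments. So (a) gives the following sharp bound for arbitrary exponential rates:
$$\operatorname{skewness}(X_{k:n})\ \ge\ \frac{2\sum_{j=n-k+1}^n j^{-3}}{\big(\sum_{j=n-k+1}^n j^{-2}\big)^{3/2}}.$$

For a positive vector $v$ of length $d$ and $1\le r\le d$, define
$$\Gamma_r(v)=\frac{r+1}{r(2d-r+1)}\left(e_1(v)+(r-1)\frac{e_{r+1}(v)}{e_r(v)}\right).$$
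For $R\subseteq\{1,\dots,n\}$ with $|R|=n-m$, write $\lambda_R=(\lambda_i)_{i\in R}$. The probability that $R$ is the set of survivors after the $m$th failure is
$$\pi_R=\sum_{(i_1,\dots,i_m)}\ \prod_{j=1}^m\frac{\lambda_{i_j}}{\Lambda-\lambda_{i_1}-\dots-\lambda_{i_{j-1}}},$$
where the sum runs over the orderings of the complement of $R$. When $m=0$, $\pi_R=1$.

**Theorem 3.** *For exponential samples and $0\le m<k\le n$, put $r=k-m$. The following are equivalent:*

1. $Y_{k:n}-Y_{m:n}\le_{\rm lr}X_{k:n}-X_{m:n}$.
2. $Y_{k:n}-Y_{m:n}\le_{\rm rh}X_{k:n}-X_{m:n}$.
3. $\displaystyle \gamma\ge\gamma^*:=\frac{\sum_R\pi_R\,e_r(\lambda_R)\,\Gamma_r(\lambda_R)}{\sum_R\pi_R\,e_r(\lambda_R)}$.

*In particular,*
$$Y_{k:n}\le_{\rm lr}X_{k:n}\iff \gamma\ge\frac{k+1}{k(2n-k+1)}\left(e_1(\lambda)+(k-1)\frac{e_{k+1}(\lambda)}{e_k(\lambda)}\right).$$

For $k=2$, the last condition is that of [18]. For the maximum and the range, $\gamma^*=\Lambda/n$. As an example, if $\lambda=(1,2,3,4)$ and $k=3$, the likelihood ratio threshold is about $2.436$, while the hazard rate threshold is about $2.321$.

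The proofs do not use the results of [17].

## 2. Proof of Theorem 1

We first compare homogeneous systems of different sizes. An extremal argument turns this into an inequality for Bernoulli sums, and that inequality controls the Hessian of $\Phi_{k,n}$.

### 2.1. Homogeneous systems

We use Descartes' rule for exponential sums. A nonzero sum $\sum_j a_je^{\alpha_jt}$ with increasing exponents has at most as many real zeros, counted with multiplicity, as $(a_j)$ has sign changes. The device of proving the star order first, so that only positive intercepts remain, is used in [1].

**Lemma 4.** *If $1\le k'\le k$ and $0\le n'-k'\le n-k$, then $\phi=G_{k,n}^{-1}\circ G_{k',n'}$ is concave.*

*Proof.* For $\alpha>0$ and $\beta\ge0$, put
$$\Delta(t)=G_{k',n'}(t)-G_{k,n}(\alpha t+\beta),\qquad h(t)=\log\frac{g_{k',n'}(t)}{\alpha g_{k,n}(\alpha t+\beta)}.$$
On $(0,\infty)$, $\Delta$ has the sign of $\phi(t)-\alpha t-\beta$, and $\Delta'$ has the sign of $h$. Also $\Delta(\infty)=0$. Multiplying $h'$ by the positive factor $(e^t-1)(e^{\alpha t+\beta}-1)$ gives
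$$S(t)=(k'-1)(e^{\alpha t+\beta}-1)-\alpha(k-1)(e^t-1)+\delta(e^t-1)(e^{\alpha t+\beta}-1),$$
where $\delta=\alpha(n-k+1)-(n'-k'+1)$. This is an exponential sum with exponents $0,\alpha,1,1+\alpha$.

*Claim. If $S(t_*)<0$, then $S$ has at most two zeros in $(-\infty,t_*)$, counted with multiplicity.*

Suppose it has three. By Descartes' rule, the four exponents are distinct, their coefficients are nonzero and alternate in sign, and there are no further zeros. Hence $S<0$ on $[t_*,\infty)$, so the leading coefficient $\delta e^\beta$ is negative. This forces $\alpha<1$. The second coefficient is therefore that of $e^{\alpha t}$, namely $(k'-1-\delta)e^\beta>0$. But alternation requires the second and fourth coefficients to have the same sign. This proves the claim.

*The ratio $\phi(t)/t$ is nonincreasing.* Otherwise, for $\beta=0$ and some $\alpha>0$, the function $\Delta$ takes the signs $-,+$ in this order. Since $\Delta(0)=\Delta(\infty)=0$, the function $h$ takes the signs $-,+,-$. Thus $S(t_1)>0>S(t_2)$ for some $0<t_1<t_2$. Now $S(0)=0$ and $S'(0)=\alpha(k'-k)\le0$, so $S$ has at least two zeros in $[0,t_1)$, counted with multiplicity. It has another in $(t_1,t_2)$, contradicting the claim.

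*The function $\phi$ is concave.* Otherwise, lowering a suitable chord slightly gives $\alpha>0$ and $\beta\in\mathbb R$ such that $\phi(t)-\alpha t-\beta$ takes the signs $+,-,+$ on $(0,\infty)$. If $\beta\le0$, then $(\phi(t)-\alpha t-\beta)/t$ is nonincreasing, which is impossible. So $\beta>0$ and $\Delta(0)<0$. Then $h$ takes the signs $+,-,+,-$, and $S$ takes the signs $-,+,-$ on $(0,\infty)$. Since $S(0)=(k'-1)(e^\beta-1)\ge0$, this again contradicts the claim. ∎

For $0<y<1$, define
$$\kappa_{k,n}(y)=\frac{g_{k,n}'(s)}{g_{k,n}(s)^2},\qquad s=G_{k,n}^{-1}(y).$$
Differentiating $G_{k,n}\circ\phi=G_{k',n'}$ twice shows that $\phi''(t)$ has the sign of $\kappa_{k',n'}(y)-\kappa_{k,n}(y)$ at $y=G_{k',n'}(t)$. Under the hypotheses of Lemma 4, therefore,
$$\kappa_{k',n'}(y)\le\kappa_{k,n}(y)\qquad(0<y<1).\tag{1}$$

### 2.2. An inequality for Bernoulli sums

Let $N=\xi_1+\dots+\xi_n$, where the $\xi_i$ are independent Bernoulli variables with means $p_i\in[0,1]$. Put
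$$C=\operatorname{Cov}(N,\mathbf 1_{\{N\ge k\}})=\sum_i p_i(1-p_i)P(N-\xi_i=k-1).\tag{2}$$

**Lemma 5.** *If $y=P(N\ge k)\in(0,1)$, then $k-1-EN\le\kappa_{k,n}(y)\,C$.*

*Proof.* We adapt Hoeffding's extremal argument [6]. Fix $y$, and maximize
$$J(p)=k-1-EN-\kappa_{k,n}(y)\,E\big[N(\mathbf 1_{\{N\ge k\}}-y)\big]$$
over the compact set $\{p\in[0,1]^n:P(N\ge k)=y\}$. On this set the last expectation equals $C$, so we must show that the maximum is at most $0$. Choose a maximizer with as many coordinates in $\{0,1\}$ as possible.

Suppose two coordinates, say $p_1$ and $p_2$, are distinct and lie in $(0,1)$. Fix the other coordinates. The expectation of any function of $N$ is then affine in $(\sigma,\rho)=(p_1+p_2,p_1p_2)$. This pair ranges over
$$\Omega=\{(\sigma,\rho):0\le\sigma\le2,\ \max(0,\sigma-1)\le\rho\le\sigma^2/4\},$$
and our point is interior to $\Omega$.

Take a line through the point along which $P(N\ge k)$ is constant, and take the maximal segment of that line in $\Omega$ containing the point. On this segment $J$ is affine and has an interior maximum, so it is constant. The convex function $\sigma^2/4-\rho$ is positive at our point, hence at one of the endpoints. That endpoint satisfies $\rho=0$ or $\rho=\sigma-1$. It gives a maximizer with an additional coordinate in $\{0,1\}$, a contradiction.

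So at the maximizer, $N$ has the law of $a+\mathrm{Bin}(n',\theta)$, with integers $a\ge0$, $a+n'\le n$, and $0<\theta<1$. Put $k'=k-a$. Since $0<y<1$, we have $1\le k'\le n'$. Also $k'\le k$ and $n'-k'\le n-k$.

Write $\theta=1-e^{-t}$. Then $y=G_{k',n'}(t)$, and direct calculation gives
$$C=\theta\,g_{k',n'}(t),\qquad k-1-EN=k'-1-n'\theta=\theta\,\frac{g_{k',n'}'(t)}{g_{k',n'}(t)}.$$
Therefore $J=C\,(\kappa_{k',n'}(y)-\kappa_{k,n}(y))\le0$ by (1). ∎

### 2.3. The Hessian

*Proof of Theorem 1.* Drop the subscripts $k,n$. By continuity it suffices to consider $u\in(0,\infty)^n$. Put
$$p_i=1-e^{-u_i},\qquad x_i=e^{u_i}-1,\qquad Z=e^{-\sum_iu_i},\qquad x^T=\prod_{i\in T}x_i.$$
Subscripts on $\Psi$ now denote derivatives in $u$, and $\partial_i$ denotes differentiation in $x_i$. We have
$$\Psi_i=(1-p_i)P(N-\xi_i=k-1)=Z\,\partial_ie_k(x),\tag{3}$$
and hence, for all $i,j$,
$$\Psi_{ij}=-\Psi_i+Z(1+x_j)\,\partial_i\partial_je_k(x).\tag{4}$$
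We need two properties of the Hessian $\mathcal H=(\Psi_{ij})$.

First, $(1+x_j)p_j=x_j$. So (4), Euler's identity for $\partial_ie_k$, and (2) give
$$\mathcal Hp=(k-1-EN)\nabla\Psi,\qquad p\cdot\nabla\Psi=C>0.\tag{5}$$

Second, (3) and (4) give $\mathcal H=Z(\nabla^2e_k(x)-M)$, where
$$M_{ij}=\partial_ie_k-x_j\partial_i\partial_je_k=\sum_{|T|=k-1,\ i,j\notin T}x^T.$$
The matrix $M$ is positive semidefinite, since
$$z^\top Mz=\sum_{|T|=k-1}x^T\Big(\sum_{i\notin T}z_i\Big)^2.$$
By the Marcus–Lopes inequality [10], $e_k^{1/k}$ is concave on the positive orthant. Hence $z^\top\nabla^2e_k(x)z\le0$ whenever $z\cdot\nabla e_k(x)=0$. By (3), it follows that
$$z\cdot\nabla\Psi=0\quad\Longrightarrow\quad z^\top\mathcal Hz\le0.\tag{6}$$

Write any $v\in\mathbb R^n$ as $v=ap+z$, where $a=(v\cdot\nabla\Psi)/C$ and $z\cdot\nabla\Psi=0$. By (5), the cross term $z^\top\mathcal Hp$ vanishes. Then (5), (6) and Lemma 5 give
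$$v^\top\mathcal Hv\le\frac{k-1-EN}{C}(v\cdot\nabla\Psi)^2\le\kappa(\Psi)(v\cdot\nabla\Psi)^2.$$
Finally, differentiating $\Psi=G\circ\Phi$ twice gives
$$g(\Phi)\,\nabla^2\Phi=\mathcal H-\kappa(\Psi)\,\nabla\Psi\,\nabla\Psi^\top.$$
Thus $\nabla^2\Phi$ is negative semidefinite. ∎

## 3. The convex transform order

*Proof of Theorem 2(a) and (b).* Let $H=(H_1,\dots,H_n)$ be the vector of cumulative hazards. Then
$$F_{Y_{k:n}}^{-1}\big(F_{X_{k:n}}(t)\big)=\gamma^{-1}\Phi_{k,n}(H(t)).$$
The function $\Phi_{k,n}$ is concave, nondecreasing in each coordinate, and zero at the origin. If every $H_i$ is concave, so is the composition. This proves (a).

If every $X_i$ is DFRA and $0<\varepsilon<1$, then
$$\Phi_{k,n}(H(\varepsilon t))\ge\Phi_{k,n}(\varepsilon H(t))\ge\varepsilon\,\Phi_{k,n}(H(t)).$$
This proves (b). ∎

*Proof of Theorem 2(c).* Put $w_i=\lambda_i/\Lambda$. Choose an $n\times(n-1)$ matrix $V$ whose columns form an orthonormal basis of $(\sqrt{w_1},\dots,\sqrt{w_n})^\perp$. By the cofactor formula for an orthogonal matrix, the minor of $V$ obtained by deleting row $i$ has square $w_i$.

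For $t>0$, put
$$Q(t)=V^\top\operatorname{diag}(e^{-\lambda_1t},\dots,e^{-\lambda_nt})V.$$
Its eigenvalues lie in $(0,1)$. Write them as $e^{-\theta_j(t)}$, with $\theta_1(t)\le\dots\le\theta_{n-1}(t)$.

Let $N_t$ count the failures in $(X_{1:n},X_{1:n}+t]$. Memorylessness and the Cauchy–Binet formula give
$$Ez^{N_t}=\sum_iw_i\prod_{j\ne i}\big(e^{-\lambda_jt}+z(1-e^{-\lambda_jt})\big)=\det\big(Q(t)+z(I-Q(t))\big).$$
So $N_t$ has the law of a sum of independent Bernoulli variables with means $1-e^{-\theta_j(t)}$. Consequently
$$P(X_{k:n}-X_{1:n}\le t)=\Psi_{k-1,n-1}(\theta(t)).$$
Since $Y_{k:n}-Y_{1:n}$ has the law of $Y_{k-1:n-1}$, it remains to show that $\Phi(\theta(t))$ is concave, where $\Phi=\Phi_{k-1,n-1}$.

The product of the $j$ largest eigenvalues of $Q(t)$ is the maximum of $\det(U^\top Q(t)U)$ over $(n-1)\times j$ matrices $U$ with orthonormal columns. By Cauchy–Binet, each such determinant is a nonnegative combination of exponentials in $t$, so it is log-convex. A maximum of log-convex functions is log-convex. Hence every partial sum $\theta_1(t)+\dots+\theta_j(t)$ is concave.

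Let $0<a<1$, $t=at_0+(1-a)t_1$ and $v=a\theta(t_0)+(1-a)\theta(t_1)$. All initial partial sums of $v-\theta(t)$ are nonpositive. By (3), the coordinates of $\nabla\Phi(\theta(t))$ are nonnegative and nonincreasing in their index. Summation by parts gives $\nabla\Phi(\theta(t))\cdot(v-\theta(t))\le0$. Using Theorem 1 twice,
$$a\Phi(\theta(t_0))+(1-a)\Phi(\theta(t_1))\le\Phi(v)\le\Phi(\theta(t))+\nabla\Phi(\theta(t))\cdot(v-\theta(t))\le\Phi(\theta(t)).$$
∎

The star order holds for all spacings [17]. The next example shows that the convex transform order does not.

**Proposition 6.** *For all sufficiently large $n$, there are rates for which*
$$Y_{n:n}-Y_{n-2:n}\not\le_c X_{n:n}-X_{n-2:n}.$$

*Proof.* Let $s_0=\log(4/3)$. Take $\lambda_1=\lambda_2=\lambda_3=1$, and let all other rates equal $(\log n)/s_0$. The three largest of $X_4,\dots,X_n$ tend to $s_0$ in probability. So $X_{n:n}-X_{n-2:n}$ converges in law to the range of the three variables $\max(X_i,s_0)$, $i\le3$.

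The number of $X_1,X_2,X_3$ exceeding $s_0$ is $\mathrm{Bin}(3,3/4)$. If it is $0$, the range is zero. If it is $1$, the range is standard exponential. If it is $2$ or $3$, the range has the law of the maximum of two independent standard exponentials. The limiting distribution function is therefore
$$F(t)=\frac{1+9(1-e^{-t})+54(1-e^{-t})^2}{64},\qquad t\ge0.$$
If the order held for infinitely many $n$, the pointwise limit $\phi=G_{2,2}^{-1}\circ F=-\log(1-\sqrt F)$ would be concave on $(0,\infty)$. But $\phi'(0+)=9/14$, whereas $\phi(t)/t\to1$ as $t\to\infty$. ∎

## 4. The likelihood ratio order

The main step is a star-type comparison between normalized densities (Proposition 9). It is strong enough to pass to the mixtures that describe spacings.

For a vector $u$ and an index set $T$, write $u(T)=\sum_{i\in T}u_i$. As before, $u^T=\prod_{i\in T}u_i$.

### 4.1. Two lemmas

For $s>0$, put
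$$b(s)=\frac{s}{e^s-1},\qquad c(s)=\frac{s}{1-e^{-s}},\qquad w(s)=\frac1{b(s)},\qquad \tau(s)=b(s)+\log c(s).$$
Note that $0<b<1<c$.

**Lemma 7.** *The function $b$ is decreasing and convex, $w$ is increasing and convex, $\tau$ is increasing, and $\tau\circ b^{-1}$ is convex on $(0,1)$.*

*Proof.* We have $w(s)=\int_0^1e^{sv}\,dv$, which gives the assertions about $w$ and the monotonicity of $b$. Convexity of $b$ follows from $b(2z)=z\coth z-z$ and
$$(z\coth z)''=\frac{2(z\coth z-1)}{\sinh^2z}>0.$$

Next, $sb'=-b(c-1)$ and $sc'=c(1-b)$. Hence
$$s\tau'=1-bc=1-\frac{(s/2)^2}{\sinh^2(s/2)}>0.$$
Since $\tau(0+)=1$, this also gives $\log c\ge1-b$.

Finally, $d\tau/db=1-A$, where $A=(1-b)/(b(c-1))$, and
$$s(\log A)'=\frac{(c-1)^2-c(1-b)^2}{(1-b)(c-1)}.$$
This is nonnegative, because $(c-1)/\sqrt c=2\sinh(\tfrac12\log c)\ge\log c\ge1-b$. So $d\tau/db$ is nonincreasing in $s$, and therefore nondecreasing in $b$. ∎

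**Lemma 8.** *Let $2\le k\le n$, $u\in(0,\infty)^n$ and $x_i=e^{u_i}-1$. Let $T$ be a random $(k-1)$-subset of $\{1,\dots,n\}$ with probability proportional to $u(T^c)x^T$. Define $\eta>0$ by*
$$E\sum_{j\in T}b(u_j)=(k-1)b(\eta).$$
*Then $E\,u(T^c)\le(n-k+1)\eta$.*

*Proof.* We first show that the indicators $I_i=\mathbf 1_{\{i\in T\}}$ are pairwise nonpositively correlated.

A polynomial is called *stable* if it is nonzero whenever all its variables lie in the open upper half-plane. Let $q$ be stable, homogeneous and nonconstant, with nonnegative coefficients, and let $v\in(0,\infty)^n$. Then the directional derivative $D_vq$ is stable. Indeed, if all $z_i$ lie in the upper half-plane, then $\zeta\mapsto q(z+\zeta v)$ is nonconstant and has all its zeros in the open lower half-plane. By the Gauss–Lucas theorem, its derivative at $0$ is nonzero.

It follows that
$$q(z)=\sum_{|T|=k-1}u(T^c)z^T=D_ue_k(z)=\frac{D_uD_{\mathbf 1}^{\,n-k}(z_1\cdots z_n)}{(n-k)!}$$
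is stable. A real multi-affine stable polynomial satisfies $q\,\partial_i\partial_jq\le\partial_iq\,\partial_jq$ on $\mathbb R^n$ ([3]; see also [4]). Evaluating at $z=x$ gives $\operatorname{Cov}(I_i,I_j)\le0$ for $i\ne j$.

Write $b_i=b(u_i)$ and $w_i=w(u_i)$, and put
$$B=\frac1{k-1}\sum_{j\in T}b_j,\qquad W=\frac1{n-k+1}\sum_{l\notin T}w_l.$$
Since $\sum_iI_i$ is constant, each row of the covariance matrix of $(I_i)$ sums to zero. Therefore
$$(k-1)(n-k+1)\operatorname{Cov}(B,W)=\sum_{i<j}\operatorname{Cov}(I_i,I_j)(b_i-b_j)(w_i-w_j)\ge0.\tag{7}$$
The inequality holds because $b$ decreases and $w$ increases.

Next,
$$(k-1)(n-k+1)(BW-1)=\sum_{j\in T,\ l\notin T}\Big(\frac{w_l}{w_j}-1\Big).$$
In the expectation of the right side, pair the term $(T,j,l)=(K\cup\{j\},j,l)$ with $(K\cup\{l\},l,j)$. Here $|K|=k-2$ and $j,l\notin K$. Put $\rho=u((K\cup\{j,l\})^c)\ge0$. Since $x_j=u_jw_j$, the pair contributes a positive multiple of
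$$u_j(\rho+u_l)(w_l-w_j)+u_l(\rho+u_j)(w_j-w_l)=\rho(u_j-u_l)(w_l-w_j)\le0.$$
So $E(BW)\le1$, and (7) gives $EB\cdot EW\le1$. Since $EB=b(\eta)$, Jensen's inequality yields
$$w\!\left(\frac{E\,u(T^c)}{n-k+1}\right)\le EW\le w(\eta).$$
The lemma follows because $w$ is strictly increasing. ∎

### 4.2. Normalized densities

The density of $X_{k:n}$ is
$$f(t)=\sum_{|T|=k-1}\lambda(T^c)e^{-t\lambda(T^c)}\prod_{j\in T}(1-e^{-\lambda_jt}).\tag{8}$$
The weights $P_0(T)=\lambda(T^c)\lambda^T/(ke_k(\lambda))$ sum to one. Define
$$L(t)=\frac{f(t)}{ke_k(\lambda)t^{k-1}}=\sum_TP_0(T)e^{V_t(T)},\qquad V_t(T)=-t\lambda(T^c)-\sum_{j\in T}\log c(\lambda_jt).$$
Then $L$ extends smoothly to $0$ with $L(0)=1$, and $0<L(t)<1$ for $t>0$.

When all rates equal $1$, the function $L$ becomes
$$L_*(s)=e^{-(n-k+1)s}c(s)^{-(k-1)}.$$
This has negative derivative and decreases from $1$ to $0$. Also put
$$\ell(s)=\frac{s\,g_{k,n}'(s)}{g_{k,n}(s)}=(k-1)b(s)-(n-k+1)s=\log L_*(s)+(k-1)\tau(s).\tag{9}$$
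By Lemma 7, $\ell$ is decreasing and convex.

**Proposition 9.** *Let $s(t)=L_*^{-1}(L(t))$. Then $s'(0)=\Gamma_k(\lambda)$, and for all $t>0$,*
$$\frac{tf'(t)}{f(t)}\ge\ell(s(t)),\qquad s(t)\le\Gamma_k(\lambda)\,t.$$

*Proof.* For $k=1$ we have $s(t)=\Lambda t/n$, and both inequalities are equalities. Let $k\ge2$.

Fix $t>0$, and put $u=t\lambda$ and $s=s(t)$. Give $T$ the law $P_0(T)e^{V_t(T)}/L(t)$, which is the law in Lemma 8. Differentiating (8) gives
$$\frac{tf'(t)}{f(t)}=E\Big[\sum_{j\in T}b(u_j)-u(T^c)\Big]=EV_t(T)+E\sum_{j\in T}\tau(u_j).\tag{10}$$
Let $\eta$ be as in Lemma 8.

If $\eta\le s$, then Lemma 8 shows that the middle expression in (10) is at least $\ell(\eta)\ge\ell(s)$.

If $\eta>s$, we use the last expression. Since $Ee^{-V_t(T)}=1/L(t)$, Jensen's inequality gives
$$EV_t(T)\ge\log L(t)=\log L_*(s).$$
By Lemma 7 and Jensen's inequality for $\tau\circ b^{-1}$,
$$E\sum_{j\in T}\tau(u_j)\ge(k-1)\tau(\eta)\ge(k-1)\tau(s).$$
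By (9), these two bounds add up to $\ell(s)$. This proves the first inequality in both cases.

Subtracting $k-1$ from both sides of that inequality gives
$$t\,s'(t)\,\frac{L_*'(s)}{L_*(s)}=\frac{tL'(t)}{L(t)}\ge s\,\frac{L_*'(s)}{L_*(s)}.$$
As $L_*'<0$, we obtain $ts'(t)\le s(t)$. So $s(t)/t$ is nonincreasing, and $s(t)\le s'(0)t$.

It remains to compute $s'(0)=L'(0)/L_*'(0)$. Since $\log c(s)=s/2+O(s^2)$,
$$-L_*'(0)=\frac{2n-k+1}{2},\qquad -L'(0)=\Lambda-\frac12\sum_TP_0(T)\lambda(T).$$
With all $e_j$ evaluated at $\lambda$,
$$\sum_{|T|=k-1}\lambda(T^c)\lambda^T\lambda(T)=(k-1)\sum_{|K|=k}\lambda^K\lambda(K)=(k-1)\big(e_1e_k-(k+1)e_{k+1}\big).$$
Hence
$$-L'(0)=\frac{k+1}{2k}\Big(e_1+(k-1)\frac{e_{k+1}}{e_k}\Big),$$
and $s'(0)=\Gamma_k(\lambda)$. ∎

### 4.3. Proof of Theorem 3

Put $d=n-m$, $D_X=X_{k:n}-X_{m:n}$ and $D_Y=Y_{k:n}-Y_{m:n}$. We use the mixture representation of [11, 17], which follows from memorylessness. The density of $D_Y$ is $\gamma g_{r,d}(\gamma t)$. The density of $D_X$ is $f_D=\sum_R\pi_Rf_R$, where $f_R$ is the density of the $r$th order statistic of $(X_i)_{i\in R}$.

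Apply Section 4.2 to each $f_R$, with $(r,d)$ in place of $(k,n)$, and let $s_R$ be the function from Proposition 9. The functions $L_*$ and $\ell$ do not depend on $R$. Let $\nu_R$ be probability weights proportional to $\pi_Re_r(\lambda_R)$. Then, for a constant $C_1>0$,
$$f_D(t)=C_1t^{r-1}\sum_R\nu_RL_*(s_R(t)),\qquad \gamma^*=\sum_R\nu_R\Gamma_r(\lambda_R).\tag{11}$$

**3 implies 1.** Write $s_R=s_R(t)$. Then
$$\frac{tf_D'(t)}{f_D(t)}\ \ge\ \frac{\sum_R\nu_RL_*(s_R)\ell(s_R)}{\sum_R\nu_RL_*(s_R)}\ \ge\ \sum_R\nu_R\ell(s_R)\ \ge\ \ell\Big(\sum_R\nu_Rs_R\Big)\ \ge\ \ell(\gamma t).$$
The first step is Proposition 9. The second is Chebyshev's association inequality, since $L_*$ and $\ell$ both decrease. The third is convexity of $\ell$. The last uses $\sum_R\nu_Rs_R\le\gamma^*t\le\gamma t$, again from Proposition 9. The resulting inequality says that $f_D(t)/g_{r,d}(\gamma t)$ is nondecreasing.

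**1 implies 2.** This holds for any pair of distributions [13].

**2 implies 3.** Put $a=(2d-r+1)/2=-L_*'(0)$. By (11) and Proposition 9, as $t\downarrow0$,
$$f_D(t)=C_1t^{r-1}\big(1-a\gamma^*t+O(t^2)\big).$$
The density of $D_Y$ has the same expansion, with a different constant and with $\gamma$ in place of $\gamma^*$. Integrating gives
$$\frac{F_{D_X}(t)}{F_{D_Y}(t)}=C_2\Big(1+\frac{ra}{r+1}(\gamma-\gamma^*)t+O(t^2)\Big),\qquad C_2>0.$$
If this ratio is nondecreasing, then $\gamma\ge\gamma^*$. ∎
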